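\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Jost solutions as infinite products]
{Jost solutions of Jacobi equations\\ as scalar infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yafaev's theorem on the Jost solutions of Jacobi
equations with coefficients $a_n\to\infty$, under its original assumptions.
We solve the equation backwards from a distant site, where the ratio $w$ of
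two consecutive values is prescribed. Each component of the solution is an
affine function of $w$, and it has no zeros near the relevant characteristic
root. Hence it changes little when the site is moved by one step, and the
Jost solution appears as an absolutely convergent scalar product. No Volterra
equation, summation by parts, diagonalization or Levinson-type theorem is used.

The argument covers small and large diagonal elements together and is uniform
up to the real axis. It also leads directly to the asymptotics of the
orthonormal polynomials and to the spectral measure.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Jacobi equations with increasing coefficients}

Given $a_n>0$ and $b_n\in\R$, consider the equation
\begin{equation}\label{eq:J}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n,\qquad n\in\Z_+=\{0,1,\ldots\},
\end{equation}
for a sequence $(u_n)_{n\ge-1}$; the number $a_{-1}>0$ is chosen arbitrarily.
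The solution with $P_{-1}=0$, $P_0=1$ consists of the orthonormal polynomials
$P_n(z)$. Put
\[
\alpha_n=\frac1{2\sqrt{a_{n-1}a_n}},\qquad \beta_n=-\alpha_nb_n,\qquad
k_n=\frac{a_n}{\sqrt{a_{n-1}a_{n+1}}}.
\]
Our assumptions are those of Yafaev \cite{Y}:
\begin{equation}\label{eq:H1}
a_n\to\infty,\qquad \beta_n\to\beta_\infty,\qquad |\beta_\infty|\ne1,
\end{equation}
and
\begin{equation}\label{eq:H2}
\sum_{n=0}^\infty\ve_n<\infty,\quad\text{where}\quad
\ve_n=|\alpha_{n+1}-\alpha_n|+|\beta_{n+1}-\beta_n|+|k_n-1|.
\end{equation}
The Carleman condition
\begin{equation}\label{eq:Carl}
\sum_{n=0}^\infty a_n^{-1}=\infty
\end{equation}
is imposed only where we say so.

The main result of \cite{Y}, Theorem~4.2 there, provides a solution $f_n(z)$
of \eqref{eq:J}, the Jost solution, with an explicit behavior of
Liouville--Green type as $n\to\infty$. It is analytic in $z$ if
$|\beta_\infty|>1$. If $|\beta_\infty|<1$, it is analytic off the real axis
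and continuous up to it. The asymptotic and spectral theory of \cite{Y} is
built on this solution. Our purpose is to obtain it by a simpler argument.

\subsection{Earlier work}

For bounded coefficients of bounded variation, the asymptotics of $P_n(z)$ is
due to M\'at\'e, Nevai and Totik \cite{MNT}; see also \cite{VG}. Growing
coefficients were studied by Janas and Naboko \cite{JN} with the help of
transfer matrices. Under hypotheses close to ours, Aptekarev and Geronimo
\cite{AG} proved that a normalized combination of $P_{n+1}$ and $P_n$
converges uniformly up to the real axis. They use Picard iteration twice, first
for a Green kernel and then for the polynomials. In \cite{Y}, equation
\eqref{eq:J} is turned into a Volterra equation, whose kernel is estimated by
summation by parts, and this equation is solved by iteration.

The shortest earlier route known to us is to diagonalize the transfer matrices
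and to apply the discrete Levinson theorem of Benzaid and Lutz \cite{BL}, in a
version uniform in $z$; see \cite{JM,NS,ST2,ST3}. The Levinson theorem is in
turn proved by solving a summation equation. One may instead estimate the
products of diagonalized matrices directly, as in \cite{ST1}. These matrix
methods reach further than ours, for instance to periodically modulated
coefficients.

\subsection{The present approach}

In the proofs just described, the main work is a uniform bound on the
propagation of solutions between two distant sites. We replace it by the
following remark: \emph{if an affine function $\ell(w)$ has no zeros in the
disc $|w-w_0|<\delta$, then}
\begin{equation}\label{eq:affine}
\Big|\frac{\ell(w)}{\ell(w_0)}-1\Big|\le\frac{|w-w_0|}{\delta}
\qquad\text{\emph{for all} }w\in\C .
\end{equation}
Indeed, if $\ell(w)=\ell(w_0)(1+s(w-w_0))$ with $s\ne0$, then $\ell$ vanishes
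at $w_0-1/s$, so that $|s|\le1/\delta$. It is then enough to show that certain
solutions \emph{do not vanish}, which follows from a one-step induction.

Several ingredients are classical. Backward recursion from a distant site is
Miller's algorithm (see \cite{G}). Terminating a continued fraction by a
characteristic root is the modification studied by Thron and Waadeland
\cite{TW}. Invariant half-planes and discs are the value regions of that
theory (see \cite{LW}). The combination of $P_{n+1}$ and $P_n$ in
\eqref{eq:OmN} below, and the passage to its imaginary part, go back to
\cite{MNT}; see also \cite{AG}. On the unit circle, the absence of zeros of the
reversed polynomials similarly turns them into a convergent product when the
Verblunsky coefficients are summable (see \cite{S}). What we have not met
elsewhere is the application of \eqref{eq:affine} to the terminal value
problem, which produces the Jost solution itself. We claim a simplification of
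the proofs only; the results are essentially known.

\subsection{Structure of the paper}

Sect.~2 fixes the notation. The main theorem is proved in Sect.~3.1 and 3.2,
which rely on nothing but Sect.~2 and \eqref{eq:affine}. Its form for all
complex $z$ is given in Sect.~3.3. In Sect.~4 and 5 we deduce the asymptotics
of $P_n(z)$ and the spectral results. The description of self-adjoint
extensions and the short-range theory, also reviewed in \cite{Y}, are not
considered.

The constants $C$ and the estimates $O(\cdot)$ are uniform for $z$ in the set
$K$ defined in Sect.~2.2. We write $\E_n=\sum_{m\ge n}\ve_m$.

\section{Scheme of the approach}

Here we collect elementary facts about equation \eqref{eq:J} and its
characteristic roots, and then outline the construction.

\subsection{Standard relations}

A solution of \eqref{eq:J} is determined by any two consecutive values. Every
other value is their linear combination, with coefficients polynomial in $z$.
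For two solutions, the Wronskian
\[
\{u,v\}=a_n(u_nv_{n+1}-u_{n+1}v_n)
\]
is independent of $n$, and it vanishes exactly when they are linearly
dependent. In the notation
\[
\gamma_n=\sqrt{a_{n-1}/a_n},\qquad z_n=\alpha_nz+\beta_n,
\]
equation \eqref{eq:J} reads
\begin{equation}\label{eq:J2}
u_{n+1}-2\gamma_nz_nu_n+\gamma_n^2u_{n-1}=0 .
\end{equation}

\subsection{Characteristic roots}

For $t\in\C\setminus[-1,1]$, let $\z(t)=t-\sqrt{t^2-1}$ be the root of
$\z+\z^{-1}=2t$ with $|\z|<1$. On $[-1,1]$ we take the limit from above, so
that $\z(\cos\theta)=e^{-i\theta}$ for $\theta\in[0,\pi]$.

Fix an arbitrary $r>0$ and put
\[
K=\begin{cases}
\{z:|z|\le r\}&\text{if }|\beta_\infty|>1,\\
\{z:|z|\le r,\ \Im z\ge0\}&\text{if }|\beta_\infty|<1.
\end{cases}
\]
By \eqref{eq:H1}, $z_n\to\beta_\infty$ uniformly on $K$. Let $N_0\ge0$ be any
integer such that, for $n\ge N_0$ and $z\in K$, the points $z_n$ lie in the
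disc $D=\{t:|t-\beta_\infty|<\big||\beta_\infty|-1\big|\}$. For $n\ge N_0$ set
\begin{equation}\label{eq:q}
\z_n=\z(z_n),\qquad q_n=\prod_{m=N_0}^{n-1}\z_m,\qquad
\z_\infty=\z(\beta_\infty).
\end{equation}
Note that $0<|q_n|\le1$. The characteristic equation of \eqref{eq:J2} at the
site $n$ is $w^2-2\gamma_nz_nw+\gamma_n^2=0$, and its roots are
\[
\mu_n=\gamma_n\z_n,\qquad \nu_n=\gamma_n\z_n^{-1}.
\]

\begin{lemma}\label{roots}
The functions $\z_n^{\pm1}$, $n\ge N_0$, are continuous on $K$ and analytic in
its interior. The limit $\gamma_\infty=\lim\gamma_n$ exists and is positive, and
\[
|\mu_{n+1}-\mu_n|+|\nu_{n+1}-\nu_n|\le C\ve_n,\qquad
|\z_n-\z_\infty|+|\gamma_n-\gamma_\infty|\le C\E_n .
\]
\end{lemma}

\begin{proof}
We have $\gamma_{n+1}=k_n\gamma_n$, and the product of the positive numbers
$k_n$ converges absolutely. So $\gamma_n\to\gamma_\infty\in(0,\infty)$ and
$|\gamma_{n+1}-\gamma_n|\le C\ve_n$. If $|\beta_\infty|>1$, then $\z(t)$ is
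analytic in $D$. If $|\beta_\infty|<1$, then for $\Im t\ge0$ it coincides with
the function $t-i\sqrt{1-t^2}$, analytic in $D$. The points $z_n$ stay in a
compact part of $D$ and $|z_{n+1}-z_n|\le C\ve_n$. Hence
$|\z_{n+1}^{\pm1}-\z_n^{\pm1}|\le C\ve_n$, and all the estimates follow.
\end{proof}

In particular, $\mu_n\to\mu_\infty=\gamma_\infty\z_\infty$. This point belongs
to the open set
\[
U=\begin{cases}
\{w:|w|<\gamma_\infty\}&\text{if }|\beta_\infty|>1,\\
\{w:\Im w<0\}&\text{if }|\beta_\infty|<1.
\end{cases}
\]

\subsection{Main steps}

Our Ansatz is
\begin{equation}\label{eq:A}
A_n=\frac{\z_n}{\z_\infty}\,a_n^{-1/2}q_n,\qquad n\ge N_0 .
\end{equation}
It equals $a_n^{-1/2}q_n(1+O(\E_n))$ and satisfies $A_{n+1}=\mu_{n+1}A_n$.
For $N\ge N_0$ and $w\in\C$, let $u^{(N)}(w)$ be the solution of \eqref{eq:J}
with the terminal values
\[
u^{(N)}_N(w)=A_N,\qquad u^{(N)}_{N+1}(w)=wA_N .
\]
Each component $u_n^{(N)}(w)$ is an affine function of $w$. The Jost solution
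will be the limit of $f^{(N)}=u^{(N)}(\mu_N)$. There are three steps.

\smallskip
A. Passing from $f^{(N)}$ to $f^{(N+1)}$ amounts to replacing $w=\mu_N$ by
$w=\mu_{N+1}$ in $u^{(N)}(w)$.

B. The functions $u_n^{(N)}(w)$ have no zeros in $U$.

C. By \eqref{eq:affine}, $f_n^{(N+1)}/f_n^{(N)}=1+O(\ve_N)$, and these ratios
can be multiplied.

\section{Jost solutions}

Steps A and B are the two lemmas below, and step C is the proof of the main
theorem.

\subsection{Terminal value problems}

\begin{lemma}\label{shift}
For $N\ge N_0$ we have
\[
u^{(N+1)}(\mu_{N+1})=u^{(N)}(\mu_{N+1}),\qquad
u^{(N+1)}(\nu_{N+1})=\z_{N+1}^2\,u^{(N)}(\nu_{N+1}).
\]
\end{lemma}

\begin{proof}
Let $w$ be a characteristic root at the site $N+1$. By \eqref{eq:J2}, the
values of $u^{(N)}(w)$ at $N+1$ and $N+2$ are $wA_N$ and $w^2A_N$. Those of
$u^{(N+1)}(w)$ are $\mu_{N+1}A_N$ and $\mu_{N+1}wA_N$. Thus
$u^{(N+1)}(w)=(\mu_{N+1}/w)\,u^{(N)}(w)$.
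\end{proof}

\begin{lemma}\label{zeros}
There is $N_1\ge N_0$ with the following property. If $z\in K$, $N\ge N_1$ and
a solution $u$ of \eqref{eq:J} satisfies $u_N\ne0$, $u_{N+1}/u_N\in U$, then
$u_n\ne0$ for $N_1\le n\le N$. If $|\beta_\infty|<1$, this holds for
$-1\le n\le N$.
\end{lemma}

\begin{proof}
We use downward induction. Suppose that $u_n\ne0$ and $u_{n+1}/u_n\in U$. By
\eqref{eq:J2},
\[
\frac{u_{n-1}}{u_n}=\gamma_n^{-2}\Big(2\gamma_nz_n-\frac{u_{n+1}}{u_n}\Big).
\]
If $|\beta_\infty|<1$, the right-hand side has positive imaginary part,
because $\Im z_n\ge0$. If $|\beta_\infty|>1$, its modulus is at least
$\gamma_n^{-2}(2\gamma_n|z_n|-\gamma_\infty)$. This tends to
$(2|\beta_\infty|-1)/\gamma_\infty$ uniformly on $K$, and so it exceeds
$1/\gamma_\infty$ for all $n$ beyond some $N_1$. In both cases $u_{n-1}\ne0$
and $u_n/u_{n-1}\in U$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
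Let \eqref{eq:H1} and \eqref{eq:H2} hold. For every $z\in K$, equation
\eqref{eq:J} has exactly one solution such that
\begin{equation}\label{eq:Jost}
f_n(z)=a_n^{-1/2}q_n(z)\big(1+o(1)\big),\qquad n\to\infty .
\end{equation}
The remainder is $O(\E_n)$ uniformly on $K$. All functions $f_n(z)$, $n\ge-1$,
are continuous on $K$ and analytic in its interior. If $|\beta_\infty|<1$,
they have no zeros in $K$.
\end{theorem}

\begin{proof}
Since $\mu_N\to\mu_\infty\in U$ uniformly, we can choose $\delta>0$ and
increase $N_1$ so that $U$ contains the disc $|w-\mu_N|<\delta$ for all
$N\ge N_1$ and $z\in K$. Let $N_1\le n\le N$. By Lemma~\ref{zeros}, the affine
function $u_n^{(N)}(w)$ has no zeros in this disc. Hence, by \eqref{eq:affine},
\begin{equation}\label{eq:key}
\Big|\frac{u_n^{(N)}(w)}{f_n^{(N)}}-1\Big|\le\frac{|w-\mu_N|}{\delta},
\qquad w\in\C .
\end{equation}
Take $w=\mu_{N+1}$. Lemmas~\ref{shift} and \ref{roots} give
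$|f_n^{(N+1)}/f_n^{(N)}-1|\le C\ve_N$. As $f_n^{(n)}=A_n$, the limit
\begin{equation}\label{eq:prod}
f_n:=\lim_{N\to\infty}f_n^{(N)}
=A_n\prod_{N=n}^\infty\frac{f_n^{(N+1)}}{f_n^{(N)}}
\end{equation}
exists uniformly on $K$, and $|f_n/A_n-1|\le e^{C\E_n}-1$. This is
\eqref{eq:Jost} with the stated remainder.

Uniform convergence at two consecutive sites implies it at every site
$n\ge-1$. So $f$ solves \eqref{eq:J} and inherits continuity and analyticity
from the $f^{(N)}$. Since $f_{N+1}/f_N\to\mu_\infty\in U$, Lemma~\ref{zeros}
applies to $f$ itself and yields the last assertion.

Finally, the Wronskian of two solutions obeying \eqref{eq:Jost} equals
$\gamma_{n+1}q_nq_{n+1}\,o(1)$, which tends to zero. They are therefore
proportional, and by \eqref{eq:Jost} they coincide.
\end{proof}

For $|\beta_\infty|<1$, complex conjugation gives the same statement in the
lower half-disc. There $q_n(\bar z)=\overline{q_n(z)}$ and
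$f_n(\bar z)=\overline{f_n(z)}$, real points being understood as $\lambda-i0$.
This proves Theorem~4.2 of \cite{Y} in every disc $|z|\le r$, with the
normalization used there.

\subsection{Global and explicit formulas}

The product $q_n$ depends on $r$ through $N_0$, as it does in \cite{Y}. Let us
remove this dependence.

If $|\beta_\infty|<1$, we may simply start the product at $m=0$. Indeed, every
function $\z(\alpha_mz+\beta_m)$ is analytic for $\Im z>0$, and it is
continuous and nonzero for $\Im z\ge0$. Multiply $f$ by the product of these
functions over $m<N_0$. By uniqueness the result does not depend on $r$. It is
thus analytic in $\C\setminus\R$ and continuous up to both sides of the cut.

If $|\beta_\infty|>1$, each $\z_m$ has a distant cut of its own, and we use
convergence factors. Suppose that polynomials $p_m(z)$, $m\ge0$, satisfy
\begin{equation}\label{eq:pm}
\sum_{m\ge N_0}\sup_{z\in K}\big|\z_m(z)^{-1}e^{p_m(z)}-1\big|<\infty
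\qquad\text{for every }r .
\end{equation}
Then $q_n^{-1}\exp\sum_{m<n}p_m$ converges uniformly on $K$ to a function $h$
without zeros, and $\tilde f=hf$ is the unique solution with
\begin{equation}\label{eq:explicit}
\tilde f_n(z)=a_n^{-1/2}\exp\Big(\sum_{m=0}^{n-1}p_m(z)\Big)\big(1+o(1)\big).
\end{equation}
It does not depend on $r$, and so all $\tilde f_n$ are entire functions. Such
polynomials always exist. For large $m$, a branch of $\ln\z_m$ is analytic in
the disc $|z|<r_m=(|\beta_m|-1)/\alpha_m$, and $r_m\to\infty$. Take for $p_m$
a Taylor polynomial within $2^{-m}$ of it on $|z|\le r_m/2$, and put $p_m=0$
for the remaining $m$.

If $\sum\alpha_m^{d+1}<\infty$ for some $d\in\Z_+$, the Taylor polynomials of
degree $d$ satisfy \eqref{eq:pm}, whether $|\beta_\infty|>1$ or
$|\beta_\infty|<1$. Then \eqref{eq:explicit} is the explicit formula of
\cite[Theorem~4.7]{Y}. For example, if $d=1$ and $|\beta_\infty|<1$, we have
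$p_m(z)=-i\arccos\beta_m+i\alpha_mz(1-\beta_m^2)^{-1/2}$ for large $m$.

\subsection{The Jost function}

From now on $f$ is the solution of Theorem~\ref{main}. Define
$\Omega(z)=\{P,f\}=-a_{-1}f_{-1}(z)$ and
\begin{equation}\label{eq:OmN}
\Omega_N(w)=\{P,u^{(N)}(w)\}=a_NA_N(wP_N-P_{N+1}).
\end{equation}

\begin{corollary}\label{Om}
For $N>N_1$ and $w,w'\in\C$ we have
\[
|\Omega_N(w)-\Omega_N(w')|\le C|w-w'|,\qquad
\Omega_N(\mu_N)=\Omega+O(\E_N).
\]
\end{corollary}

\begin{proof}
Let $n=N_1$ or $n=N_1+1$. By \eqref{eq:key} and \eqref{eq:prod}, the slope of
$u_n^{(N)}(w)$ is at most $|f_n^{(N)}|/\delta\le C$ in modulus, and
$f_n^{(N)}=f_n+O(\E_N)$. Now evaluate the Wronskians at the site $N_1$.
\end{proof}

\section{Small diagonal elements: the real axis and the spectral measure}

Throughout this section $|\beta_\infty|<1$, and a real $\lambda\in[-r,r]$
stands for $\lambda+i0$. By Theorem~\ref{main}, $\Omega$ has no zeros in $K$.

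\subsection{Asymptotics on the real axis}

For $z=\lambda$ we have $q_n=e^{-i\varphi_n(\lambda)}$, where
\[
\varphi_n(\lambda)=\sum_{m=N_0}^{n-1}\arccos(\alpha_m\lambda+\beta_m).
\]
Write $-\Omega(\lambda)=|\Omega(\lambda)|e^{i\eta(\lambda)}$.

\begin{theorem}\label{real}
Let \eqref{eq:H1}, \eqref{eq:H2} hold and $|\beta_\infty|<1$. Then, uniformly
on $[-r,r]$,
\[
\sqrt{a_n}\,P_n(\lambda)=
\frac{|\Omega(\lambda)|}{\gamma_\infty\sqrt{1-\beta_\infty^2}}
\sin\big(\varphi_n(\lambda)+\eta(\lambda)\big)+O(\E_n).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:A}, \eqref{eq:OmN} and Corollary~\ref{Om},
\[
\sqrt{a_n}\,(\mu_nP_n-P_{n+1})=e^{i\varphi_n}\Omega+O(\E_n).
\]
Take imaginary parts. The $P_n(\lambda)$ are real, and
$\Im\mu_n=-\gamma_\infty\sqrt{1-\beta_\infty^2}+O(\E_n)$.
\end{proof}

Under \eqref{eq:Carl} we have $\gamma_\infty=1$, since otherwise $a_n$ would
grow or decay geometrically.

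\subsection{Resolvent and spectral measure}

Let $J$ be the closure in $\ell^2(\Z_+)$ of the operator given on finitely
supported sequences by the left-hand side of \eqref{eq:J} with $u_{-1}=0$, and
let $(e_n)$ be the standard basis. We use the following textbook facts (see
\cite[Chapters~6 and 7]{Sch}). Condition \eqref{eq:Carl} implies that $J$ is
self-adjoint. If $J$ is self-adjoint, its domain consists of all $u\in\ell^2$
whose formal image is in $\ell^2$, and $e_n=P_n(J)e_0$. Thus $J$ is unitarily
equivalent to multiplication by $\lambda$ in $L^2(\R;d\rho)$, where $\rho$ is
the spectral measure of $e_0$. If all solutions of \eqref{eq:J} are in $\ell^2$
for one $z$, then $J$ is not self-adjoint, and all its self-adjoint extensions
have discrete spectra.

Put $R(z)=(J-z)^{-1}$. If $J$ is self-adjoint and $f(z)\in\ell^2$, then
\eqref{eq:J} gives $(J-z)f=\Omega e_0$. For $\Im z\ne0$ it follows that
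\begin{equation}\label{eq:Weyl}
\la R(z)e_0,e_0\ra=f_0(z)/\Omega(z).
\end{equation}

\begin{theorem}\label{measure}
Let \eqref{eq:H1}--\eqref{eq:Carl} hold and $|\beta_\infty|<1$. Then the
spectrum of $J$ is absolutely continuous and equals $\R$. On $(-r,r)$,
\begin{equation}\label{eq:rho}
d\rho(\lambda)=\pi^{-1}\sqrt{1-\beta_\infty^2}\;|\Omega(\lambda)|^{-2}\,d\lambda .
\end{equation}
All functions $\la R(z)e_n,e_m\ra$ are continuous up to the real axis from
either side.
\end{theorem}

\begin{proof}
Let $I_n=a_n\Im(f_{n+1}\bar f_n)$. Multiplying \eqref{eq:J} by $\bar f_n$, we
find that $I_n-I_{n-1}=\Im z\,|f_n|^2$. On the other hand, by \eqref{eq:Jost},
\[
I_n=-|q_n|^2\big(\sqrt{1-\beta_\infty^2}+o(1)\big).
\]
If $\Im z>0$, then $I_n<0$ for large $n$, whence
$\Im z\sum_{n\ge0}|f_n|^2\le-I_{-1}$. So $f\in\ell^2$ and \eqref{eq:Weyl}
holds. Its right-hand side is continuous on $K$. If $z=\lambda$, then $I_n$ is
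constant and $|q_n|=1$, so that
\[
\Im\frac{f_0}{\Omega}=-\frac{I_{-1}}{|\Omega|^2}
=\frac{\sqrt{1-\beta_\infty^2}}{|\Omega|^2}.
\]
The Stieltjes inversion formula now gives \eqref{eq:rho}, and $r$ is arbitrary.
The last claim holds because
$\la R(z)e_n,e_m\ra=\int P_nP_m(\lambda-z)^{-1}d\rho$ differs from
$P_n(z)P_m(z)\la R(z)e_0,e_0\ra$ by a polynomial.
\end{proof}

Formula \eqref{eq:rho} agrees with Sect.~2.5 of \cite{Y}. The factor
$(2\pi)^{-1}$ in Theorem~5.10 there should read $\pi^{-1}$.

\begin{remark}
Suppose that \eqref{eq:Carl} fails. For real $z$, the solutions $f$ and
$\bar f$ are in $\ell^2$ by \eqref{eq:Jost}. They are independent because
$f_{n+1}/f_n\to\mu_\infty\notin\R$. Hence $J$ is not self-adjoint, and its
self-adjoint extensions have discrete spectra.
\end{remark}

\section{Asymptotics in the complex plane}

Here we use the second root $\nu_n$, and there is no need to construct a second
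solution. Below $\sqrt{\beta_\infty^2-1}$ means $\beta_\infty-\z_\infty$. It
has the sign of $\beta_\infty$ if $|\beta_\infty|>1$, and it equals
$i\sqrt{1-\beta_\infty^2}$ if $|\beta_\infty|<1$.

\subsection{Growth of the polynomials}

\begin{theorem}\label{complex}
Let \eqref{eq:H1} and \eqref{eq:H2} hold. Then
\[
\lim_{n\to\infty}\sqrt{a_n}\,q_n(z)P_n(z)
=-\frac{\Omega(z)}{2\gamma_\infty\sqrt{\beta_\infty^2-1}}
\]
uniformly on $K$ if $|\beta_\infty|>1$, and uniformly on compact subsets of
$K\setminus\R$ if $|\beta_\infty|<1$ and \eqref{eq:Carl} holds.
\end{theorem}

\begin{proof}
First, for fixed $M$, we have $q_N/q_M\to0$ as $N\to\infty$, uniformly on the
sets in question. For $|\beta_\infty|>1$ this holds because $|\z_\infty|<1$.
In the other case, the imaginary part of the identity $\z_n+\z_n^{-1}=2z_n$
gives
\[
2\alpha_n\Im z=|\Im\z_n|\,(|\z_n|^{-2}-1)\le|\z_n|^{-2}-1,
\]
and $\sum\alpha_n=\sum(2\gamma_na_n)^{-1}=\infty$.

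By Lemma~\ref{shift}, Corollary~\ref{Om} and Lemma~\ref{roots},
\begin{equation}\label{eq:nu}
\Omega_{N+1}(\nu_{N+1})=\z_{N+1}^2\,\Omega_N(\nu_{N+1})
=\z_{N+1}^2\big(\Omega_N(\nu_N)+O(\ve_N)\big).
\end{equation}
Since $|\z_n|\le1$, it follows that
\[
|\Omega_N(\nu_N)|\le|q_{N+1}/q_{M+1}|^2\,|\Omega_M(\nu_M)|+C\E_M,
\qquad N\ge M>N_1 .
\]
Letting $N\to\infty$ and then $M\to\infty$, we see that $\Omega_N(\nu_N)\to0$
uniformly. It remains to pass to the limit in the identity
\begin{equation}\label{eq:diff}
a_NA_NP_N\,(\mu_N-\nu_N)=\Omega_N(\mu_N)-\Omega_N(\nu_N),
\end{equation}
where $\mu_N-\nu_N\to-2\gamma_\infty\sqrt{\beta_\infty^2-1}$.
\end{proof}

For $|\beta_\infty|<1$, the corresponding Theorem~6.11 of \cite{Y} requires
power decay of the first and second differences of $\alpha_n$ and $\beta_n$.
That bounded variation is enough was shown by the Levinson method in
\cite{ST3}.

\begin{remark}
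If $|\beta_\infty|<1$ and \eqref{eq:Carl} fails, then $|\z_n|=1+O(\alpha_n)$
with $\sum\alpha_n<\infty$, so that $|q_n|$ is bounded below on $K$. By
\eqref{eq:nu}, $q_N^{-2}\Omega_N(\nu_N)$ has a limit $\widetilde\Omega$. Now
\eqref{eq:diff} yields, uniformly on $K$,
\[
\sqrt{a_n}\,P_n=\frac{\widetilde\Omega\,q_n-\Omega\,q_n^{-1}}
{2i\gamma_\infty\sqrt{1-\beta_\infty^2}}+o(1).
\]
\end{remark}

\subsection{Large diagonal elements}

\begin{theorem}
Let \eqref{eq:H1}, \eqref{eq:H2} hold, let $|\beta_\infty|>1$, and let $J$ be
self-adjoint. Then the spectrum of $J$ is discrete, and in $(-r,r)$ it consists
of the zeros of $\Omega$. At these zeros,
$\sqrt{a_n}\,q_n^{-1}P_n\to1/f_0$.
\end{theorem}

\begin{proof}
Since $|\z_\infty|<1$, we have $f(z)\in\ell^2$ for all $z\in K$. If
$\Omega(z)=0$, then $f_0(z)\ne0$ and $P(z)=f(z)/f_0(z)$. This gives the last
assertion and shows that $z$ is an eigenvalue. In particular, the zeros of
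$\Omega$ are real, and hence isolated in $|z|<r$. By \eqref{eq:Weyl}, the
function $\la R(z)e_0,e_0\ra$ is analytic in the rest of this disc, so that
$\rho$ has no other mass in $(-r,r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A.~I.~Aptekarev and J.~S.~Geronimo, Measures for orthogonal
polynomials with unbounded recurrence coefficients, J. Approx. Theory
{\bf 207} (2016), 339--347.

\bibitem{BL} Z.~Benzaid and D.~A.~Lutz, Asymptotic representation of solutions
of perturbed systems of linear difference equations, Stud. Appl. Math.
{\bf 77} (1987), 195--221.

\bibitem{G} W.~Gautschi, Computational aspects of three-term recurrence
relations, SIAM Rev. {\bf 9} (1967), 24--82.

\bibitem{JM} J.~Janas and M.~Moszy\'nski, Spectral properties of Jacobi
matrices by asymptotic analysis, J. Approx. Theory {\bf 120} (2003), 309--336.

\bibitem{JN} J.~Janas and S.~Naboko, Jacobi matrices with power-like
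weights -- grouping in blocks approach, J. Funct. Anal. {\bf 166} (1999),
218--243.

\bibitem{LW} L.~Lorentzen and H.~Waadeland, \emph{Continued fractions with
applications}, North-Holland, Amsterdam, 1992.

\bibitem{MNT} A.~M\'at\'e, P.~Nevai and V.~Totik, Asymptotics for orthogonal
polynomials defined by a recurrence relation, Constr. Approx. {\bf 1} (1985),
231--248.

\bibitem{NS} S.~Naboko and S.~Simonov, Titchmarsh--Weyl formula for the
spectral density of a class of Jacobi matrices in the critical case,
arXiv:1911.10282.

\bibitem{Sch} K.~Schm\"udgen, \emph{The moment problem}, Graduate Texts in
Mathematics, Springer, 2017.

\bibitem{S} B.~Simon, \emph{Orthogonal polynomials on the unit circle,
Part~1}, Amer. Math. Soc., Providence, R.I., 2005.

\bibitem{ST1} G.~\'Swiderski and B.~Trojan, Asymptotics of orthogonal
polynomials with slowly oscillating recurrence coefficients, J. Funct. Anal.
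{\bf 278} (2020), 108326.

\bibitem{ST2} G.~\'Swiderski and B.~Trojan, About essential spectra of
unbounded Jacobi matrices, arXiv:2006.07959.

\bibitem{ST3} G.~\'Swiderski and B.~Trojan, Asymptotic zeros' distribution of
orthogonal polynomials with unbounded recurrence coefficients,
arXiv:2311.04853.

\bibitem{TW} W.~J.~Thron and H.~Waadeland, Accelerating convergence of limit
periodic continued fractions $K(a_n/1)$, Numer. Math. {\bf 34} (1980),
155--170.

\bibitem{VG} W.~Van Assche and J.~S.~Geronimo, Asymptotics for orthogonal
polynomials on and off the essential spectrum, J. Approx. Theory {\bf 55}
(1988), 220--231.

\bibitem{Y} D.~R.~Yafaev, Spectral analysis of Jacobi operators and asymptotic
behavior of orthogonal polynomials, arXiv:2202.02087.

\end{thebibliography}

\end{document}
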